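# Beyond the linearized equations: nonlinear coupled cluster energies on a quantum computer at a size-independent query cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing quantum solvers for the coupled cluster (CC) amplitude equations treat only their linear or their Riccati truncations. We give a quantum algorithm for the energy of the complete nonlinear equations at any excitation rank $m$. Let $\Delta$ be the orbital gap and $\lambda$ a basis-independent norm of the interaction. If $\Delta\ge13m\lambda$, the correlation energy per electron is obtained to error $\epsilon$ with $O(\lambda^2/(\Delta\epsilon))$ queries and polylogarithmically many qubits. The query count is optimal and independent of the system size, and no localized orbitals or condition number are needed. For CC doubles, size independence extends to lattice insulators with unscreened Coulomb repulsion. At stronger coupling and fixed rank, the query cost remains size-independent and polynomial in $1/\epsilon$ if the CC solution continues analytically to the physical coupling, uniformly in the size. Classical algorithms can require $\Omega(\sqrt n/\log n)$ queries on $n$ orbitals.

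## I. Introduction

Coupled cluster theory truncated at excitation rank $m$ is the standard accurate method for weakly correlated electrons. With $n$ orbitals, one conventional iteration of its amplitude equations takes $O(n^{2m+2})$ operations [2]. Baskaran *et al.* [1] brought the method to quantum computers by discarding all terms nonlinear in the amplitudes. They solve the resulting linearized (LCC) system with AdaptHHL, a rescaled Harrow–Hassidim–Lloyd algorithm. Its stated cost grows with the sparsity and condition number of the matrix, and as $1/\epsilon^2$ in the precision. They leave the nonlinear terms to future work.

The difficulty with those terms comes from extensivity. The amplitude vector of an extended system has Euclidean norm of order $\sqrt n$. If it is stored as a normalized state, every product of amplitudes costs another factor of that size, and iteration compounds the loss.

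In this work, we never store the amplitudes. We write the CC energy as an average over connected Goldstone diagrams, and rewire each diagram into a circuit that contains a single trace. That trace supplies the one factor of the electron number that an extensive energy should have. All other normalizations are independent of the size.

We now describe the closest earlier work. Chen and Chan [3] obtain quantum speedups for LCC under locality cutoffs. Tsemo *et al.* [4] study the condition number of LCC and extend the approach to several references. Rodenas-Ruiz, Zhao and Lee [5] solve Riccati equations, which cover ring CC doubles and higher random-phase approximations. They name the nonlinear tensor equations of CC theory as a direction for further research. General solvers for polynomial systems [6,7] encode the unknowns as a vector and so depend on its Euclidean norm. The perturbation algorithms of Refs. [8,9] act on the many-electron Hilbert space.

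Several of our ingredients are borrowed. Arad and Landau [10] showed how to run a tensor network as a circuit, with a normalization that depends on the order of contraction. Mingo and Speicher [11] bounded sums over two-edge-connected graphs of matrices by turning them into input–output graphs, and our Lemmas 2 and 3 follow that idea. The Laplace representation of energy denominators is due to Almlöf [12]. Classical algorithms based on convergent diagrammatic series appear in Refs. [13,14].

The contributions of this work are: (1) to our knowledge, the first quantum algorithm with a proved, size-independent query cost for the complete nonlinear CC equations, at every rank; (2) a version for CC doubles (CCD) that tolerates the unscreened Coulomb tail; (3) an extension beyond weak coupling; and (4) a matching quantum lower bound and an exponential query separation from classical algorithms. All results are analytical.

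## II. Theory

### A. Coupled cluster equations and connected diagrams: the connection

#### 1. Coupled cluster equations

We use $n$ real spin orbitals, of which $n_h$ are occupied in the Hartree–Fock determinant $|\Phi_0\rangle$. The projectors on occupied (hole) and virtual (particle) orbitals are $P_h$ and $P_p$. The normal-ordered Hamiltonian is $\hat F+z\hat V$, with physical coupling $z=1$ and

$$
\hat F=\sum_{pq}F_{pq}\{a_p^\dagger a_q\},\qquad 
\hat V=\frac12\sum_{pqrs}V_{pq,rs}\{a_p^\dagger a_qa_r^\dagger a_s\},\qquad V_{pq,rs}=V_{rs,pq}. \tag{1}
$$

The Fock matrix $F$ is real symmetric and commutes with $P_h$. We are given $\Delta>0$ such that, after a shift of the energy origin, $F\le-\Delta/2$ on holes and $F\ge\Delta/2$ on particles.

Let $\hat T=\hat T_1+\dots+\hat T_m$ with $m\ge2$, and let $\Pi$ project on excitation ranks $1,\dots,m$. Since $e^{-\hat T}\hat Fe^{\hat T}=\hat F+[\hat F,\hat T]$, the CC equations and the correlation energy are

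$$
\boxed{\;\hat F\hat T|\Phi_0\rangle=-z\,\Pi\, e^{-\hat T}\hat Ve^{\hat T}|\Phi_0\rangle,\qquad E(z)=z\langle\Phi_0|e^{-\hat T}\hat Ve^{\hat T}|\Phi_0\rangle .\;} \tag{2}
$$

Equation (2) has a unique formal power series solution with $\hat T=0$ at $z=0$. We write $E(z)=\sum_{k\ge2}E_kz^k$. Our target is $E_{\rm corr}=E(1)$ on this branch. Keeping only $\hat T_2$ gives CCD, and dropping all terms nonlinear in $\hat T$ gives LCC.

#### 2. Access to the Hamiltonian

A block-encoding of a possibly rectangular matrix $M$, with normalization $\alpha$, is a unitary that contains $M/\alpha$ as the block with all ancillas in $|0\rangle$. A query is one controlled use of an oracle or its inverse. All oracles act on $\mathrm{polylog}(n)$ qubits, apart from the time register below.

The one-body oracles prepare $n_h^{-1/2}\sum_{i\,\rm occ}|i\rangle|i\rangle$ and block-encode, with normalization 1, the contractions

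$$
G_h(\tau)=P_h\,e^{-\tau(|F|-\Delta/2)},\qquad G_p(\tau)=P_p\,e^{-\tau(|F|-\Delta/2)},\qquad\tau\ge0. \tag{3}
$$

The time $\tau$ is supplied in a register. In canonical orbitals, these are rotations controlled by the orbital energy. For the interaction we consider two models.

*Model I.* We are given two factorizations,

$$
V_{pq,rs}=\sum_\alpha X^\alpha_{pq}Y^\alpha_{rs}=\sum_\alpha\tilde X^\alpha_{ps}\tilde Y^\alpha_{rq}. \tag{4}
$$

The maps $X=\sum_\alpha X^\alpha\otimes\langle\alpha|$ and $Y=\sum_\alpha Y^\alpha\otimes|\alpha\rangle$, and likewise $\tilde X$ and $\tilde Y$, are block-encoded with normalization $\sqrt\lambda$.

For a density matrix $\gamma$, the products $X(\gamma\otimes1)Y$ and $\tilde X(\gamma\otimes1)\tilde Y$ are its exchange and Coulomb matrices. The least possible $\lambda$ is the larger of the completely bounded norms of these two maps [15], and it is invariant under orbital rotations.

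*Model II.* We are given a Cholesky-type form $V_{pq,rs}=\sum_LB^L_{pq}B^L_{rs}$ with real symmetric $B^L$. The maps

$$
R=\sum_LB^L\otimes|L\rangle,\qquad C=\sum_{L}\sum_{pq}(P_pB^LP_h)_{pq}\,|p,q\rangle\langle L| \tag{5}
$$

are block-encoded with normalization $\sqrt\lambda$. Only the particle–hole block enters $C$. This is what will keep $\lambda$ bounded for Coulomb insulators.

Section III B constructs the oracles explicitly.

#### 3. The correlation energy as an average over diagrams

A *diagram* of order $k$ consists of $k$ copies of $V$, called interactions. Each has two vertices, $(p,q)$ and $(r,s)$, joined by an interaction line. The creation indices $p,r$ are paired with annihilation indices $q,s$ by $2k$ fermion lines, and each fermion line carries a matrix of norm at most 1. The value $\mathrm{val}(\mathcal D)$ is the sum over all indices. In a *Goldstone diagram*, each fermion line carries some $G_h(\tau)$ or $G_p(\tau)$.

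**Lemma 1.** Put $z_0=0.078\,\Delta/(m\lambda)$. For each $k\ge2$ there are a number $M_k\ge0$, a random sign $\sigma$ and a random connected Goldstone diagram $\mathcal D$ of order $k$, containing a hole line, such that

$$
E_k=M_k\,\mathbb E\big[\sigma\,\lambda^{-k}\,\mathrm{val}(\mathcal D)\big],\qquad M_k\le c_0\,\frac{\lambda^2}{\Delta}\,z_0^{\,2-k}. \tag{6}
$$

Here $c_0$ is an absolute constant. The number $M_k$ can be computed, and $(\sigma,\mathcal D)$ sampled to accuracy $\delta$, in time $\mathrm{poly}(k,\log(1/\delta))$ from $m$, $\lambda$ and $\Delta$ alone. The same holds for CCD and LCC.

The proof is in Appendix A1.

### B. The algorithm

#### 1. From a diagram to a circuit at any rank

A diagram can have many fermion loops. Evaluating each by a separate trace would cost a factor of order $n$ per loop. The second factorization in Eq. (4) removes these factors.

**Lemma 2.** In Model I, every connected Goldstone diagram $\mathcal D$ of order $k$ with a hole line satisfies

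$$
\mathrm{val}(\mathcal D)=n_h\lambda^k\,\langle0|\,\mathcal U_{\mathcal D}\,|0\rangle \tag{7}
$$

for a circuit $\mathcal U_{\mathcal D}$ with $O(k)$ queries and $O(k)$ registers. The layout of the circuit can be found in time $\mathrm{poly}(k)$.

*Proof.* Form the multigraph whose nodes are the fermion loops and whose edges are the interactions. It is connected, so we may choose a spanning tree. Insert the second factorization of Eq. (4) for every tree edge, and the first for every other edge.

The second factorization replaces the index pairs $(p,q),(r,s)$ by $(p,s),(r,q)$. When the two vertices lie on different loops, this fuses the loops into one. Process the tree edges one at a time. As they contain no cycle, each joins two loops that are still distinct. A single loop remains.

Cut this loop at a hole line. Then

$$
\mathrm{val}(\mathcal D)=\sum_{\alpha_1,\dots,\alpha_k}\mathrm{Tr}\big[P_h\,Z_{2k}G_{2k}\cdots Z_1G_1\big], \tag{8}
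$$

where the $G_j$ are the matrices on the lines, and each label $\alpha_l$ occurs in exactly two of the factors $Z_j$. Because $V_{pq,rs}=V_{rs,pq}$, either factorization can be inserted with its two factors interchanged. We may therefore take the factor that acts first to be $Y^{\alpha_l}$ or $\tilde Y^{\alpha_l}$, and the later one to be $X^{\alpha_l}$ or $\tilde X^{\alpha_l}$.

Use one orbital register, and one label register per interaction. The map $Y$ or $\tilde Y$ writes the label. The map $X$ or $\tilde X$ later removes it, which performs the sum over $\alpha_l$. With fresh ancillas for each call, the circuit block-encodes $O=\sum_{\alpha_1,\dots,\alpha_k} Z_{2k}G_{2k}\cdots Z_1G_1$ with normalization $\lambda^k$. The expectation of $O\otimes1$ in $n_h^{-1/2}\sum_i|i\rangle|i\rangle$ is $\mathrm{Tr}[P_hO]/n_h$. ∎

#### 2. From a diagram to a circuit for CCD

For the Coulomb interaction, the $\lambda$ of Model I grows with the system, as does the potential of a uniform charge. CCD diagrams have additional structure that lets us use Model II.

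**Lemma 3.** In Model II, the conclusion of Lemma 2 holds for every diagram in the CCD expansion.

*Proof.* Call a vertex a *pair vertex* if it meets one particle line and one hole line, and a *scattering vertex* otherwise. A pair vertex changes the excitation rank by $\pm1$, and a scattering vertex preserves it. In CCD every interaction changes the rank by $0$ or $\pm2$. Its two vertices are therefore of the same kind.

*Connectivity.* Delete the interaction lines between scattering vertices. The diagram stays connected, by induction on the iteration of Eq. (2). The source, quadratic and energy terms change the rank by $\pm2$, so their interaction lines are kept. If the line of a linear term is deleted, each of its two vertices contains an annihilator contracted with the single factor $\hat T_2$. Both thus remain attached to a connected network.

*Absence of bridges.* Suppress the scattering vertices, which now have degree two. This gives a connected cubic multigraph $\Gamma$. Its fermion edges lie on loops and are not bridges. Along a loop, the line switches between particle and hole exactly at the pair vertices, so each loop has an even number of them. The multigraph of loops and remaining interactions therefore has even degrees, and no interaction line is a bridge either.

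A cut vertex of a cubic graph must meet a bridge, so $\Gamma$ is 2-connected. We use the $st$-numbering theorem [16]. For any edge $\{u,v\}$ of a 2-connected graph, the vertices can be ordered in linear time with $u$ first and $v$ last, so that every other vertex has an earlier and a later neighbour.

*The circuit.* Apply the theorem to a hole edge. Cut that edge into an input of $u$ and an output of $v$, and direct all other edges from earlier to later. Treat each edge as a register. Every vertex now has at least one input and one output. Read in this way, the tensor $(P_pB^LP_h)_{pq}$ is $C$, or $R$ between projectors, or a transpose of one of these. The transposes are adjoints because the maps are real, and the projectors are supplied by the adjacent lines.

Restore the scattering vertices and the matrices $G_h,G_p$ along their edges, in any time order compatible with the edge directions. All these matrices are symmetric, so they can be traversed in either direction. For each deleted interaction line, the earlier vertex applies $R$ and the later one applies $R^{\mathsf T}$.

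Each of the $2k$ vertices is one query with normalization $\sqrt\lambda$. The trace over the cut hole edge is taken as in Lemma 2. ∎

#### 3. Estimating the correlation energy

Set $\epsilon_k=\epsilon/k^2$. Skip every order with $M_k\le\epsilon_k$, and carry out steps 1–3 for each remaining order $k$.

1. Prepare a uniform superposition of random bits. From them, reversibly compute $(\sigma,\mathcal D)$ and the layout of $\mathcal U_{\mathcal D}$.
2. Apply $\sigma\,\mathcal U_{\mathcal D}$ controlled on the layout, and undo step 1. By Eqs. (6) and (7), the all-zero amplitude is $E_k/(n_hM_k)$.
3. Estimate this amplitude to error $\epsilon_k/M_k$, with failure probability $1/(3k^2)$, by the Hadamard test and amplitude estimation.
4. Multiply each estimate by $M_k$ and add the results.

#### 4. The complexity of the algorithm

**Theorem 1.** Assume either Model I with any $m\ge2$ and $\Delta\ge13m\lambda$, or Model II with CCD and $\Delta\ge26\lambda$. Then the series for $\hat T$ converges at $z=1$ to a solution of Eq. (2). For $0<\epsilon\le\lambda^2/\Delta$, the algorithm returns $E_{\rm corr}/n_h$ to within $\epsilon$, with probability at least $2/3$, using

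$$
\boxed{\;O(Q)\ \text{queries},\qquad Q=\frac{\lambda^2}{\Delta\,\epsilon}.\;} \tag{9}
$$

The implied constant is absolute. The algorithm uses $Q\,\mathrm{polylog}(nQ)$ other gates and $\mathrm{polylog}(nQ)$ qubits.

*Proof.* The hypothesis gives $z_0\ge1.014$. Convergence of the amplitudes for $|z|\le z_0$ is shown at the end of Appendix A1.

Equations (6) and (7) give $|E_k|/n_h\le M_k$, so a skipped order contributes an error of at most $\epsilon_k$. All orders beyond $O(\log 2Q)$ are skipped. The total error is at most $\epsilon\sum_{k\ge2}k^{-2}<0.65\epsilon$, and the total failure probability is below $1/3$. Sampling to accuracy $1/\mathrm{poly}(Q)$ keeps the additional bias below $\epsilon/3$ and needs no extra queries.

Step 2 has $O(k)$ time slots. In each slot, controlled swaps route the registers, and each of the finitely many oracles is called under control of the layout. One run thus costs $O(k)$ queries and $\mathrm{poly}(k,\log nQ)$ other gates.

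Amplitude estimation with median amplification reaches error $\eta<1$ and failure probability $\delta$ in $O(\eta^{-1}\log(1/\delta))$ runs [17]. The number of queries is therefore of order

$$
\sum_{k\ge2}k\,\frac{k^2M_k}{\epsilon}\log(3k^2)\le c_0Q\sum_{k\ge2}k^3\log(3k^2)\,(1.014)^{2-k}=O(Q).
$$

The gate count follows from the same sum. ∎

## III. Results and Discussion

### A. A summary of our results

Theorem 1 covers CCD, CCSD, CCSDT and all higher truncations, with every nonlinear term retained. Its only numerical inputs are $m$, $\lambda$ and a lower bound on the orbital gap. We now convert its queries into gates, relax the weak-coupling condition, and give lower bounds.

### B. Cost in gates

#### 1. Tabulated integrals

Let the integrals have the eightfold symmetry of real orbitals. In any orthonormal basis, put

$$
\lambda_1=\max_p\sum_{qrs}|V_{pq,rs}|.
$$

Take $\alpha=(p,q,r,s)$, $X^\alpha=\mathrm{sgn}(V_\alpha)|V_\alpha|^{1/2}|p\rangle\langle q|$ and $Y^\alpha=|V_\alpha|^{1/2}|r\rangle\langle s|$. Interchanging $q$ and $s$ in the bras gives $\tilde X^\alpha$ and $\tilde Y^\alpha$.

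Each of $Y,\tilde Y,X^\dagger,\tilde X^\dagger$ sends the basis states to orthogonal vectors of squared norm at most $\lambda_1$. It is therefore a controlled state preparation with $\tilde O(n^4)$ gates, and Model I holds with $\lambda=\lambda_1$. After $F$ is diagonalized classically, the one-body oracles take $\tilde O(n^2)$ gates.

The algorithm then uses $\tilde O(n^4Q)$ gates. The exponent of $n$ is the same at every rank, whereas it is $2m+2$ for a conventional classical iteration. For Hubbard or exponentially screened density–density interactions, $\lambda_1$ is bounded in the site basis. This holds for any $F$, including a dense one.

#### 2. Unscreened Coulomb interaction

Consider the cubic torus of side $\ell\ge4$, a power of two, with two spin states per site. Take the density–density interaction with kernel $W=U(-\nabla^2)^{-1}$, where $\nabla^2$ is the lattice Laplacian and the zero mode is omitted. This is the periodic lattice Coulomb potential.

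Let the Fock matrix in Eq. (1) be spin-independent, with arbitrary on-site energies and nearest-neighbour hoppings of magnitude at most $h$. Suppose that its spectrum lies in $[-\Lambda,-\Delta]\cup[\Delta,\Lambda]$, that the negative part is occupied, and that $n_h=\Omega(n)$.

**Corollary.** Fix $h$, $\Delta$ and $\Lambda$, and suppose that the entries of $F$ are computed by circuits of size $\mathrm{polylog}(n)$. There is a $U_0>0$, independent of $\ell$, such that for $0<U\le U_0$ the CCD energy per electron can be estimated to error $\epsilon$ with $\mathrm{polylog}(n/\epsilon)/\epsilon$ gates.

Appendix A2 proves this by realizing Model II with $\lambda=O\big(U(1+h^2/\Delta^2)\big)$. The interaction is not cut off, and translation invariance is not assumed.

### C. Beyond weak coupling

The condition $\Delta\ge13m\lambda$ makes the series converge at $z=1$. It can be replaced by analyticity along the path from $z=0$ to $z=1$, using the standard device of conformal resummation (compare Barvinok's interpolation method [18]).

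Let $\psi$ be holomorphic on the unit disc, with known real Taylor coefficients. Assume $|\psi|\le2$, $\psi(0)=0$ and $\psi(\rho)=1$ for some $\rho\in(0,1)$. An example is the Riemann map onto a thin neighbourhood of $[0,1]$.

**Theorem 2.** Suppose that $\hat T(\psi(w))$ extends holomorphically to the unit disc, and that $|E(\psi(w))|\le n_h\mathcal E$ there. For $0<\epsilon\le\mathcal E$, put

$$
k_*=\left\lceil\frac{\ln\big(2\mathcal E/((1-\rho)\epsilon)\big)}{\ln(1/\rho)}\right\rceil,\qquad m_*=\min\{m,2k_*\}.
$$

In Model I, or in Model II for CCD, and for any value of $\lambda/\Delta$, the quantity $E_{\rm corr}/n_h$ can be estimated to error $\epsilon$ with probability $2/3$ using

$$
O\!\left(\frac{k_*^4}{1-\rho}\;Q\;\max\Big\{1,\frac{26m_*\lambda}{\Delta}\Big\}^{k_*}\right) \tag{10}
$$

queries.

*Proof.* By the identity theorem, the continued amplitudes solve Eq. (2). By Cauchy's estimate, the Taylor coefficients of $E(\psi(w))/n_h$ are at most $\mathcal E$ in modulus. Truncating at degree $k_*$ and setting $w=\rho$ therefore gives an error of at most $\epsilon/2$. The truncated sum is

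$$
\sum_{k=2}^{k_*}c_k\frac{E_k}{n_h},\qquad c_k=\sum_{j=k}^{k_*}\rho^j\,[w^j]\psi(w)^k .
$$

Since $|\psi^k|\le2^k$, we have $|c_k|\le2^k/(1-\rho)$.

Each interaction raises the rank by at most 2. Diagrams of order at most $k_*$ are thus unchanged when $m$ is replaced by $m_*$, and Lemma 1 gives

$$
|c_k|M_k\le\frac{4c_0}{1-\rho}\,\frac{\lambda^2}{\Delta}\Big(\frac{26m_*\lambda}{\Delta}\Big)^{k-2}.
$$

Estimate each term as in Section II B 3, to error $\epsilon/(3k_*)$ and with failure probability $1/(3k_*)$. Summing the costs gives Eq. (10). ∎

For fixed $\rho$, $\mathcal E$, $\lambda$, $\Delta$ and $m$, the cost is polynomial in $1/\epsilon$ and independent of $n$. Uniformly in $m$, it is $(1/\epsilon)^{O(\log\log(1/\epsilon))}$. This includes $m=n_h$, where CC theory is exact.

The hypothesis generalizes the positive definiteness of the LCC matrix $A$ in Ref. [1]. For linearized doubles, let $D$ be the Fock part of $A$ and $b$ the source vector. Then $E(z)=-z^2b^{\mathsf T}(D+z(A-D))^{-1}b$. If $\eta D\le A\le D/\eta$ with $0<\eta\le1$, this function is analytic and bounded by $8|E_2|/\eta$ within distance $\eta^2/2$ of $[0,1]$.

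### D. Optimality and classical cost

**Theorem 3.** Let $m\ge2$ and $\Delta\ge13m\lambda$, and consider estimating $E_{\rm corr}/n_h$ in Model I with success probability $2/3$.

(a) For every even $n_h$ and every $\epsilon\le\lambda^2/(52\Delta)$, any quantum algorithm needs $\Omega(\lambda^2/(\Delta\epsilon))$ queries in the worst case.

(b) Take $\epsilon=\lambda^2/(100\Delta)$. There is a family of instances, specified by Boolean functions, on which Theorem 1 uses $O(1)$ queries to these functions and $\mathrm{polylog}(n)$ gates. Any randomized classical algorithm needs $\Omega(\sqrt n/\log n)$ queries on this family. The bound persists if it may read entries of $F$, $V$, the propagators and the factors in Eq. (4), or sample positions according to their magnitudes.

The proof is in Appendix A3. Part (a) shows that Eq. (9) is tight. Part (b) shows that no classical algorithm has a size-independent cost under the hypotheses of Theorem 1. Its instances are not Coulombic, and the separation is already present at second order.

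### E. A comparison with linear and Riccati solvers

The algorithms of Refs. [1,3–5] solve approximations to Eq. (2), so their error relative to the CC energy does not vanish with $\epsilon$. Our algorithm converges to the CC energy itself. In the regime of Theorem 1, it also computes the LCC energy with $1/\epsilon$ scaling and with no dependence of the query count on sparsity or on $\|F\|$.

Those solvers remain preferable for their own equations at strong coupling. Their cost is polynomial in condition numbers, whereas the exponent of $1/\epsilon$ in Theorem 2 can be large.

Three further limitations should be noted. The window of Theorem 1 shrinks as $1/m$, and its constants are conservative. For the unscreened Coulomb interaction, we have proved size independence only for CCD. Finally, a fixed error in the total correlation energy costs an additional factor $n_h$ in Theorem 1.

## IV. Conclusion

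The nonlinear terms of coupled cluster theory can be included on a quantum computer without encoding the amplitude vector. Every connected diagram is a single trace of a circuit made from one-body propagators and factors of the interaction. At weak coupling, averaging over these circuits gives the CC energy per electron at any rank with the optimal $\Theta(\lambda^2/(\Delta\epsilon))$ queries. Analytic continuation extends the method to stronger coupling at a size-independent query cost. Two questions remain open: whether the optimal cost holds in a coupling window independent of $m$, and whether Lemma 3 has an analogue with singles and triples.

## Appendix

### A1. The diagram expansion and its convergence

*Expansion.* Represent a rank-$\nu$ cluster operator by a tensor $t$, with no symmetry imposed:

$$
\hat T[t]=\sum t_{a_1i_1\dots a_\nu i_\nu}(a^\dagger_{a_1}a_{i_1})\cdots(a^\dagger_{a_\nu}a_{i_\nu}).
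$$

On $\hat T[t]|\Phi_0\rangle$, the operator $\hat F$ acts as the sum of $|F|$ over the $2\nu$ indices. Hence

$$
\hat F^{-1}\hat T[t]|\Phi_0\rangle=\frac1{\nu\Delta}\;\mathbb E_\tau\,\hat T\big[(G_p(\tau)\otimes G_h(\tau))^{\otimes\nu}t\big]|\Phi_0\rangle, \tag{A1}
$$

where $\tau$ is exponentially distributed with rate $\nu\Delta$.

Wick's theorem evaluates $e^{-\hat T}\hat Ve^{\hat T}|\Phi_0\rangle$ as follows [2]. Declare each of the four operators in $\hat V$ to be a quasiparticle creator or annihilator. Partition the annihilators into nonempty groups. Contract each group with its own factor $\hat T$ in all possible ways. Each resulting term has coefficient $\pm\frac12$, with the sign determined by a permutation.

Iterating Eq. (2) therefore expresses each order of $\hat T$ as a finite signed sum of connected open networks, averaged over exponential times. Each order of $E$ is a similar sum of closed networks. Every line passes through at least one factor (A1), and the times along a line add. The closed networks are thus Goldstone diagrams. They contain hole lines because the final interaction annihilates two holes.

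Give each network the weight

$$
\prod_{\text{interactions}}\frac{z\lambda}2\prod_{\text{resolvents}}\frac1{\nu\Delta}.
$$

Let $M_kz^k$ be the total weight of the closed networks of order $k$. Drawing a network with probability proportional to its weight, and then drawing its times, gives the identity in Eq. (6).

*Counting.* Let $w_\nu(z)$ be the total weight of the open networks of rank $\nu$. With commuting variables $x$ for particles and $y$ for holes, put $S=\sum_{\nu=1}^mw_\nu(xy)^\nu$.

Each $a^\dagger$ in $\hat V$ either creates a particle or annihilates a hole. Each $a$ either creates a hole or annihilates a particle. The Leibniz rule counts the contractions, so

$$
\nu\Delta\,w_\nu=\frac{z\lambda}2\,[x^\nu y^\nu]\;e^{-S}:\!(x+\partial_y)^2(y+\partial_x)^2\!:e^{S},\qquad1\le\nu\le m, \tag{A2}
$$

where the colons place all derivatives on the right. The constant term of the same expression gives

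$$
\sum_kM_kz^k=z\lambda\,(2w_2+w_1^2). \tag{A3}
$$

Take $z=z_0$ and nonnegative $w_\nu$, and define $u=\sum_\nu\nu w_\nu m^{\nu-1}$. Evaluate all polynomials at $x=y=\sqrt m$. Any derivative of $S$ of order $b\ge1$ is then at most

$$
\sum_\nu w_\nu\,\nu m^{b-1}\,m^{\nu-b/2}=m^{b/2}u .
$$

Each of the four operators thus contributes $\sqrt m$, and each group of annihilators contributes $u$. Summing over the choices of annihilators and their partitions, we find that $e^{-S}:\!(\cdots)\!:e^S$ is at most $m^2g(u)$, where

$$
\begin{aligned}
g(u)&=1+4u+6(u+u^2)+4(u+3u^2+u^3)+(u+7u^2+6u^3+u^4)\\
&=1+15u+25u^2+10u^3+u^4 .
\end{aligned}
$$

Multiply Eq. (A2) by $m^\nu$ and sum over $\nu$. One iteration of Eq. (A2) replaces $u$ by a number no larger than

$$
\frac{z_0\lambda m}{2\Delta}\,g(u)=0.039\,g(u).
$$

Since $g(1/5)=5.0816$, the bound $u\le1/5$ is preserved. Starting from zero, the iterates increase coefficientwise to the series $w_\nu(z)$. Hence $w_\nu(z_0)\le1/5$ for all $\nu$.

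For $\nu=1,2$, the extracted coefficient in Eq. (A2) is a fixed polynomial in $w_1,\dots,w_4$, where $w_\nu=0$ for $\nu>m$. Thus $w_1(z_0)$ and $w_2(z_0)$ are $O(z_0\lambda/\Delta)$ with absolute constants. Together with $w_1\le1/5$, Eq. (A3) gives $\sum_kM_kz_0^k\le c_0z_0^2\lambda^2/\Delta$. All terms are nonnegative, so the bound in Eq. (6) follows. Passing to CCD or LCC only removes networks.

*Sampling.* Networks of order at most $k$ have rank at most $2k$. Equation (A2) therefore yields all the required coefficients of the $w_\nu$ in time $\mathrm{poly}(k)$.

At the last interaction, choose the contraction pattern and the ranks and orders of the attached networks, with probability proportional to their total weight. There are at most four attached networks, hence $\mathrm{poly}(k)$ choices. Then sample those networks recursively.

For either propagator, $\|G(\tau)-G(\tau')\|\le|\ln(\tau/\tau')|$, because $\xi e^{-\xi}\le1$ for $\xi\ge0$. Rounding the probabilities and times to $O(\log(k/\delta))$ significant bits thus changes $\lambda^{-k}\mathbb E[\sigma\,\mathrm{val}]/n_h$ by at most $\delta$, by the product form in Lemmas 2 and 3. This proves Lemma 1.

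*Convergence of the amplitudes.* Fix an entry of an open network of order $k$. In Model I, this entry is obtained by joining each open particle line to an open hole line through a matrix $|i\rangle\langle a|$. The proof of Lemma 2 bounds the resulting connected diagram by $n_h\lambda^k$.

In Model II, close the network with one more interaction, whose two pair vertices are $|i_1\rangle\langle a_1|$ and $|i_2\rangle\langle a_2|$ and whose label takes a single value. These vertices have norm 1 for every choice of inputs and outputs, so the proof of Lemma 3 gives the same bound.

The series for each entry is therefore dominated by $n_hw_\nu(|z|)$, and it converges absolutely for $|z|\le z_0$. Its sum solves the polynomial equations (2).

### A2. Oracles for the Coulomb lattice

Let $N=\ell^3$ and $\omega(\theta)=\sum_{j=1}^34\sin^2(\theta_j/2)$. Take $B^L$ to be multiplication by $W^{1/2}(x-L)$, independent of spin.

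*One-body oracles.* Rescale the sparse block-encoding of $F$ so that its normalization is 1 and $\Delta\le1/2$. We use Corollary 66 of Ref. [19]. Suppose the Taylor series of a function about $x_0$ has absolute sum at most 1 at radius $r+\delta$, where $0<\delta\le r\le2$. Then a polynomial of degree $O(\delta^{-1}\log(1/\eta))$ approximates the function to error $\eta$ within distance $r$ of $x_0$. On $[-1,1]$, this polynomial is bounded by $1+\eta$, and by $\eta$ beyond distance $r+\delta/2$ from $x_0$.

Apply this to $e^{-\tau(x-\Delta/2)}$ with $x_0=1$, $r=1-\Delta$ and $\delta=\Delta/2$. Add the reflected polynomial and divide by $1+2\eta$. Singular value transformation [19] then block-encodes $e^{-\tau(|F|-\Delta/2)}$ with normalization 1 and error $O(\eta)$. The projectors follow from the usual polynomial approximation to the sign function. A time held in a register is handled by one such factor per binary digit.

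For the trace we use the maximally entangled state on all $n$ orbitals. The hole line supplies $P_h$, and the cost grows by $n/n_h=O(1)$.

*The map $R$.* It suffices to prepare $\sum_LW^{1/2}(L)|L\rangle$ and shift it by the site index. This vector has Fourier amplitudes $(U/(N\omega(\theta)))^{1/2}$ for $\theta\ne0$.

As in Ref. [20], select a dyadic box of side $2^j$ in momentum space with probability proportional to $2^j$, and prepare a uniform superposition in it. Flag the outer shell of the box and uncompute $j$ from the momentum. On that shell, both the prepared amplitudes and the target amplitudes divided by $\sqrt U$ are of order $(\ell\,4^j)^{-1/2}$. A controlled rotation corrects the ratio. The normalization is $O(\sqrt U)$.

*The map $C$.* For a label vector $f$, put $\varphi=W^{1/2}f$, regarded as a multiplication operator. Then $Cf=P_p\varphi P_h$. In the eigenbasis of $F$, one checks that

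$$
P_p\varphi P_h=\int_0^\infty d\tau\,e^{-\Delta\tau}\,G_p(\tau)\,[F,\varphi]\,G_h(\tau),\qquad[F,\varphi]_{xy}=F_{xy}(\varphi_y-\varphi_x). \tag{A4}
$$

This writes $C$ as a product of three maps.

1. The map $f\mapsto\nabla\varphi$ is $\sqrt U$ times a partial isometry. In Fourier space, that partial isometry appends the unit vector with components $(e^{i\theta_j}-1)/\sqrt{\omega(\theta)}$.
2. The map $\nabla\varphi\mapsto[F,\varphi]$ sends a bond $(x,y)$ to $F_{xy}(|x,y\rangle-|y,x\rangle)$, summed over the two spins. It has normalization $2h$.
3. The integral is $1/\Delta$ times an average of the contractions $G_p(\tau)\otimes G_h(\tau)$.

Thus $C$ has normalization $2h\sqrt U/\Delta$, and $\lambda=O(U(1+h^2/\Delta^2))$.

All these circuits reach error $\eta$ with $\mathrm{polylog}(n/\eta)$ gates. Errors add over the $O(k)$ calls in one run, so $\eta=\mathrm{poly}(\epsilon)$ suffices. Choosing $U_0$ so that $26\lambda\le\Delta$ and applying Theorem 1 proves the Corollary.

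### A3. Lower bounds

Take two occupied orbitals $1,2$, a virtual orbital $3$, and a further virtual space $\mathcal S$. Let $F$ equal $-\Delta/2$ on orbitals $1,2$, equal $\Delta/2$ on orbital $3$, and equal $\Delta/2+\Delta K$ on $\mathcal S$, where $K\ge0$.

For a unit vector $u\in\mathcal S$, put $x=|u\rangle\langle1|$ and $y=|3\rangle\langle2|$, and define

$$
V=v\,(x\otimes y+y\otimes x+x^{\mathsf T}\otimes y^{\mathsf T}+y^{\mathsf T}\otimes x^{\mathsf T}),\qquad 0<v\le\lambda .
$$

This is the first factorization in Eq. (4), with $\sqrt v$ assigned to each factor. The second has the same form with orbitals 1 and 2 interchanged. Each of the four oracle maps is $\sqrt v$ times a partial isometry.

The Hamiltonian preserves the span of $|\Phi_0\rangle$ and the determinants with one electron in orbital 3 and one in $\mathcal S$. A cluster operator exciting to these determinants has $\hat T^2=0$. For every $m\ge2$, Eq. (2) then reduces to

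$$
E=-v^2\,u^{\mathsf T}(2\Delta+\Delta K-E)^{-1}u, \tag{A5}
$$

and the branch through zero coupling is its negative root. For a direct sum of copies, the cluster operators and energies add, while $\lambda$ is unchanged.

*(a)* Take $\dim\mathcal S=1$, $K=0$ and $n_h/2$ copies. The energy per electron is $\frac12(\Delta-\sqrt{\Delta^2+v^2})$. Compare $v=\lambda/2$ with $v=\lambda/2+\delta$, where $\delta=13\Delta\epsilon/\lambda\le\lambda/4$. The energies per electron differ by at least $\lambda\delta/(6\Delta)>2\epsilon$.

The two sets of oracles can be chosen to differ only in a one-qubit rotation with amplitude $\sqrt{v/\lambda}$. They are then $O(\delta/\lambda)$ apart in operator norm. By the hybrid argument [21], distinguishing them takes $\Omega(\lambda/\delta)=\Omega(\lambda^2/(\Delta\epsilon))$ queries.

*(b)* Let $N$ be a power of two and $H$ the normalized $N\times N$ Hadamard matrix. For $f_0,f_1\in\{\pm1\}^N$, take

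$$
\mathcal S=\mathbb R^2\otimes\mathbb R^N,\qquad K=1+\sigma_x\otimes H,\qquad u=\frac{(f_0,f_1)}{\sqrt{2N}},\qquad v=\lambda .
$$

Then $n=2N+3$. Put $\phi=f_0^{\mathsf T}Hf_1/N$. The vector $u$ has weights $(1\pm\phi)/2$ on the eigenvalues 2 and 0 of $K$. Equation (A5) gives $|E|\le\lambda^2/(2\Delta)$, and hence

$$
\Big|E+\frac{\lambda^2}{8\Delta}(3-\phi)\Big|\le\frac{\lambda^4}{8\Delta^3}\le\frac1{676}\cdot\frac{\lambda^2}{8\Delta}.
$$

The cases $|\phi|\le1/100$ and $\phi\ge3/5$ therefore differ in energy per electron by more than $0.036\,\lambda^2/\Delta>2\epsilon$. Distinguishing them is the Forrelation problem, which requires $\Omega(\sqrt N/\log N)$ randomized queries to $f_0,f_1$ [22].

Each entry of $F$, $V$, the propagators or the factors depends on at most one value of $f_0$ or $f_1$, and the magnitudes depend on neither function. The classical bound therefore persists with entry and sampling access. Each quantum oracle needs only Hadamard gates, controlled rotations, reversible logic and $O(1)$ queries to prepare or unprepare $u$. Since $Q=100$, Theorem 1 gives the stated quantum cost. ∎
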